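\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
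\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Minimax rates for forecasting time series with\\[4pt] encoder-decoder neural networks}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the minimax forecast error for $d$-dimensional nonlinear autoregressions with an encoder-decoder structure and polynomially decaying dependence. If the evolution function has effective smoothness $A$ and the absolutely regular mixing coefficients are of order $q^{-\alpha}$, for any $\alpha>0$, the rate is
$n^{-2A/(2A+1)}+(\log(ed)/n)^{\alpha/(\alpha+1)}$.
It is attained by least squares over a class of encoder-decoder networks, and the lower bound matches up to a constant. In particular, dependence does not change the rate in fixed dimension as soon as $\alpha\ge 2A$. If the functional dependence measure is of order $q^{-\gamma}$, $\gamma>1$, the minimax rate in fixed dimension is $n^{-2A/(2A+1)}+n^{-1+1/(2\gamma)}$. Up to logarithms, the rates can be reached without knowing $A$ or the strength of the dependence. The usual sparse network estimator is nearly optimal for nondegenerate noise, but not in general.
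\end{abstract}

\section{Introduction}\label{sec:intro}

Deep ReLU networks estimate a composition of smooth functions at a rate that depends on the individual factors and not on the ambient dimension \cite{SH}. When such networks are used for forecasting, the observations are dependent, and one would like to know what this costs. For geometrically decaying dependence, or for Markov chains with a spectral gap, the cost is at most logarithmic \cite{PR,MS,KFK,KW,AK,BKL}. This paper is about polynomially decaying dependence.

We work in the model of Phandoidaen and Richter \cite{PR}. We observe $X_{1-r},\dots,X_n$ from a stationary $\R^d$-valued process with
\begin{equation}\label{model}
X_i=f_0(Z_i)+\eps_i,\qquad Z_i:=(X_{i-1},\dots,X_{i-r}),\qquad i\in\mathbb{Z}.
\end{equation}
Let $\pi$ be the law of $Z_1$, let $Q:=[0,1]^{dr}$, and let $\W:\R^{dr}\to[0,1]$ be a measurable weight function that vanishes outside $Q$. The weighted forecast error of a function $f$ exceeds that of $f_0$ by
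\begin{equation}\label{risk}
D(f):=\frac1d\int|f-f_0|_2^2\,\W\,d\pi .
\end{equation}
On $Q$, the function $f_0$ is an encoder followed by a decoder, with an effective smoothness $A$ for which the rate under independence is $n^{-2A/(2A+1)}$.

Suppose that the mixing coefficients decay like $q^{-\alpha}$ with $\alpha>1$, and put $\nu=\alpha/(\alpha+1)$. The main theorem of \cite{PR} then shows that least squares over sparse networks with size parameter $N$ satisfies
\begin{equation}\label{old}
\E D(\hat f^{net})\lesssim\Big(\frac{N\log^3n}{n}\Big)^{\nu}+N^{-2A}.
\end{equation}
The best $N$ gives $n^{-2A\nu/(2A+\nu)}$ up to logarithms, which is slower than the independent rate for every finite $\alpha$. The same bound is obtained there when the functional dependence measure decays like $q^{-\alpha}$, and lower bounds are left as an open problem. Kurisu, Fukami and Koike \cite[Remark 3.3]{KFK} obtain a stochastic term of the same form for all $\alpha>0$ and suspect that it is not optimal. The general least squares bounds in \cite{BG,DM} also lose a power of $n$ under polynomial mixing, although Deb and Mukherjee \cite{DM} show that empirical processes over very rich classes can keep their independent rate. Leading terms of independent order are known under conditions that make the $L^2(\pi)$-norm control a stronger norm on the model class \cite{BCV,ZT,ZTPM,BN}. No such condition is assumed in \cite{PR}, and we assume none.

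We make the following contributions. First, we show that the costs of smoothness and of dependence add up instead of compounding. For every $\alpha>0$ the minimax rate is
\begin{equation}\label{new}
n^{-\frac{2A}{2A+1}}+\Big(\frac{\log(ed)}{n}\Big)^{\frac{\alpha}{\alpha+1}} .
\end{equation}
For instance, $A=1$ and $\alpha=2$ give $n^{-2/3}$ in fixed dimension, whereas \eqref{old} gives $n^{-1/2}$. The constant in our upper bound does not depend on $d$. The lower bound holds with Gaussian noise in fixed dimension, and uniformly in $d$ for one lag. Second, we find the minimax rate under functional dependence, where the exponent $\nu$ itself improves. Third, we settle the role of the estimator $\hat f^{net}$. It attains \eqref{new} up to logarithms in fixed dimension if the noise density is bounded below on a suitable cube. Without this condition, \eqref{old} is essentially its true worst-case behavior, so the estimator has to be modified.

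The reason for \eqref{new} is as follows. A slowly mixing process can have regions that it enters rarely and then occupies for a long time. Such regions carry stationary mass but may be absent from the sample. A class with entropy $H$ can make an error of order one on about $H$ of them, whose total mass can be $(H/n)^\nu$. However, an error of size $u$ is already visible on a cover of radius $u/4$. We therefore compare the empirical and the stationary mass of each level set $\{|f-f_0|>u\}$ separately, so that large entropies are charged only to small errors.

Several ingredients are known. Treating martingale noise separately from a one-sided comparison of norms follows \cite{LRS,Men,ZT}, and the use of level sets is related to the small-ball method \cite{Men}. Block lengths that depend on the scale occur in \cite{DMR,DM}. The network approximation is due to \cite{SH} and was adapted to the encoder-decoder architecture in \cite{PR}. Rarely visited states are a familiar device for lower bounds; see \cite{SCA} for a recent use in optimization.

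Section \ref{sec:model} introduces the model and the estimators, and Section \ref{sec:theory} contains the main results. Section \ref{sec:oracle} gives the oracle-type inequalities behind them, and Section \ref{sec:concl} concludes. The remaining proofs are in Sections \ref{sec:proofs}--\ref{sec:lower}.

We write $\mu h=\int h\,d\mu$ and $P_nh=\frac1n\sum_{i=1}^nh(Z_i)$, and identify sets with their indicators. Further, $\sA_i=\sigma(X_j:j\le i)$, $\sL$ denotes a law, and $\|f\|_\infty=\sup_{z\in Q}|f(z)|_\infty$. For a class $\sG$ of real functions, $H(u,\sG)$ is the logarithm of one plus the smallest number of $\|\cdot\|_\infty$-balls of radius $u$ that cover $\sG$. For a class $\sF$ of $\R^d$-valued functions we use the \emph{componentwise} entropy
\[
H(u,\sF):=\max_{j\le d}H(u,\{f_j:f\in\sF\}).
\]
Throughout, $n\ge4$. Constants, including those in $\lesssim$, may depend on $r$ and on the constants in our assumptions. They do not depend on $n$, nor on the dimensions $d,d_1,\tilde d$ unless we say that the dimensions are fixed.

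\section{Encoder-decoder model and neural network estimators}\label{sec:model}

\begin{assum}\label{ass:noise}
The $\eps_i$ are i.i.d.\ and centered, $\eps_i$ is independent of $\sA_{i-1}$, and $\E[|\eps_{1j}|^k]^{1/k}\le C_\eps\sqrt k$ for all $j\le d$ and $k\in\N$.
\end{assum}

The coordinates of $\eps_1$ may be dependent, and no density is required. With $\sigma$ a universal multiple of $C_\eps$ we have
\begin{equation}\label{mgf}
\E[e^{s\eps_{ij}}\mid\sA_{i-1}]\le e^{\sigma^2s^2/2},\qquad s\in\R.
\end{equation}

\subsection{Encoder-decoder structure and smoothness}

Let $C^\beta_t(K)$ be the H\"older ball of all $h:[0,1]^t\to\R$ with
\[
\sum_{|\iota|<\beta}\sup|\partial^\iota h|+\sum_{|\iota|=\lceil\beta\rceil-1}\ \sup_{x\ne y}\frac{|\partial^\iota h(x)-\partial^\iota h(y)|}{|x-y|_\infty^{\beta-\lceil\beta\rceil+1}}\le K .
\]

\begin{assum}\label{ass:ed}
Let $K\ge1$, $\beta_1,\beta_2,\beta_3\ge1$ and $\tilde d\le d$. On $Q$ we have $f_0=g_3\circ g_2\circ g_1$ with
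\[
g_1:Q\to[0,1]^{d_1},\qquad g_2:[0,1]^{d_1}\to[0,1]^{\tilde d},\qquad g_3:[0,1]^{\tilde d}\to\R^d,
\]
where each component of $g_m$ is an element of $C^{\beta_m}_{t_m}(K)$ applied to $t_m$ of the arguments of $g_m$.
\end{assum}

Here $g_2\circ g_1$ is the encoder and $g_3$ is the decoder. We write $\sH$ for the class of these compositions and put
\begin{equation}\label{A}
A:=\min_{m=1,2,3}\beta_m/t_m .
\end{equation}
Each $g_m$ is $K$-Lipschitz for $|\cdot|_\infty$, so the members of $\sH$ are $K^3$-Lipschitz and bounded by $K$. As in \cite{PR}, $f_0$ is an arbitrary measurable function outside $Q$.

\subsection{Neural networks and the estimators}

A network of depth $L$ and widths $p_0,\dots,p_{L+1}$ is a function
\[
z\mapsto W^{(L)}\sigma_{v^{(L)}}W^{(L-1)}\cdots\sigma_{v^{(1)}}W^{(0)}z,
\]
where $W^{(l)}\in\R^{p_{l+1}\times p_l}$ and $\sigma_v(x)=(x-v)_+$ coordinatewise. All weights and shifts lie in $[-1,1]$. Fix an architecture with $p_0=dr$, $p_{L+1}=d$ and a bottleneck $p_{L_1}=\tilde d$. Let $\sF_{ed}$ be the set of networks $f$ with this architecture and $\|f\|_\infty\le F$, and let $\sF_{ed}(s)$ consist of those with at most $s$ nonzero parameters. For $k\in\N$, let $\sN_k$ be the set of real-valued networks on $Q$ of depth $L$ and arbitrary widths with at most $C_0kL$ nonzero parameters. Here $C_0$ is a large integer constant.

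All our estimators are measurable minimizers of
\[
\hat R_n(f):=\frac1{nd}\sum_{i=1}^n|X_i-f(Z_i)|_2^2\,\W(Z_i),
\]
in one case with a penalty. The estimator $\hat f^{net}$ of \cite{PR} minimizes $\hat R_n$ over $\sF_{ed}(s)$, where $s=C_0(d+d_1)NL$.

Our modification asks that the fitted network be \emph{compressible}: it should be well approximated by sparser networks at every level of sparsity. Put
\[
M_n:=\log^2n\,\log(nd),\qquad N_a:=\big\lceil(n/M_n)^{1/(2a+1)}\big\rceil\quad(a>0).
\]
For a large constant $R$, let $\sC(a)$ be the set of $f\in\sF_{ed}$ such that every component satisfies $f_j\in\sN_{N_a}$ and
\begin{equation}\label{comp}
\dist_\infty(f_j,\sN_k)\le Rk^{-a}\ \ (k\le N_a),\qquad|f_j(z)-f_j(z')|\le R\big(|z-z'|_\infty+N_a^{-a}\big)\ \ (z,z'\in Q).
\end{equation}
The second condition is needed only under functional dependence. We consider three estimators.
\begin{itemize}
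\item $\hat f^{comp}$ minimizes $\hat R_n$ over $\sC(A)$.
\item $\hat f^{ad}$ does not use $A$. Given constants $0<\underline a\le A\le\bar a$, let $\mathbb{A}$ be the set of points $\underline a+j/\log n\le\bar a$ with $j\in\N_0$. Then $(\hat a,\hat f^{ad})$ minimizes $\hat R_n(f)+\pen(a)$ over $a\in\mathbb{A}$ and $f\in\sC(a)$, where $\pen(a):=\lambda N_aM_n/n$.
\item $\hat f^{fin}$ minimizes $\hat R_n$ over a finite set $\sS\subset\sF_{ed}$. To obtain $\sS$, take nets of radius $n^{-A/(2A+1)}$ in the three H\"older balls, replace each net point by a network, and form all compositions (see Section \ref{sec:approx}). This estimator serves to remove all factors of $\log n$.
\end{itemize}
None of the three uses any information about the dependence.

\section{Theoretical results under dependence}\label{sec:theory}

For a sequence $b(q)\ge0$ we put
\[
\Lambda_b(x):=\min\Big\{1,\ \inf_{q\in\N}\big(qx+b(q)\big)\Big\}.
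\]
If $b(q)\lesssim q^{-s}$, the choice $q=\lceil x^{-1/(s+1)}\rceil$ gives
\begin{equation}\label{Lpoly}
\Lambda_b(x)\lesssim\min\{1,x\}^{s/(s+1)}.
\end{equation}

\subsection{Absolutely regular mixing coefficients}

These coefficients are
\[
\beta^{mix}(q):=\E\big\|\sL((X_i)_{i\ge q}\mid\sA_0)-\sL((X_i)_{i\ge q})\big\|_{TV},\qquad\|\mu-\mu'\|_{TV}=\sup_B|\mu B-\mu'B|.
\]
They dominate the strong mixing coefficients $\alpha^{mix}(q):=\sup|\PP(U\cap V)-\PP(U)\PP(V)|$, where $U\in\sA_0$ and $V\in\sigma(X_i:i\ge q)$. We write $\Lambda^{mix}$ and $\Lambda^{str}$ for $\Lambda_b$ with $b=\beta^{mix}$ and $b=\alpha^{mix}$.

For $\alpha>0$, let $\sP_{mix}(\alpha)$ be the set of stationary models \eqref{model} that satisfy Assumptions \ref{ass:noise} and \ref{ass:ed} and $\beta^{mix}(q)\le\kappa q^{-\alpha}$ for all $q\ge1$. For this set we put
\[
\nu:=\frac{\alpha}{\alpha+1}.
\]
The condition $\sum_qq^{\alpha-1}\beta^{mix}(q)<\infty$ of \cite{PR} implies such a bound. We need neither $\alpha>1$ nor the submultiplicativity assumed there.

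\subsection{Functional dependence measure}

Following \cite{Wu}, suppose that
\begin{equation}\label{shift}
X_i=J(\eps_i,\eps_{i-1},\dots)
\end{equation}
for a measurable $J$. Then $\sA_i=\sigma(\eps_j:j\le i)$. Let $X_q^*$ be $X_q$ with $\eps_0$ replaced by an independent copy, and put
\[
\Delta(q)^2:=\sum_{j=1}^d\E\big[1\wedge|X_{qj}-X^*_{qj}|^2\big],\qquad\tau(q):=\sum_{k\ge q}\Delta(k)^2,\qquad\Lambda^{dep}:=\Lambda_\tau .
\]
For $\gamma>1/2$, let $\sP_{dep}(\gamma)$ be the set of models that satisfy Assumptions \ref{ass:noise} and \ref{ass:ed}, \eqref{shift}, and $\Delta(q)\le\kappa q^{-\gamma}$ for all $q\ge1$. Then $\tau(q)\lesssim q^{-(2\gamma-1)}$, and in line with \eqref{Lpoly} we put
\[
\nu:=1-\frac1{2\gamma}.
\]
The assumption in \cite{PR} is on $\max_j\|X_{qj}-X_{qj}^*\|_{2\theta}^\theta$ for some $\theta\in(0,1]$. This quantity is at least $\Delta(q)/\sqrt d$, so our assumption is weaker. The exponent obtained there is $\gamma/(\gamma+1)$, for $\gamma>1$, and it is smaller than $\nu$.

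\subsection{Network conditions}

\begin{assum}\label{ass:net}
For some $N\in\{1,\dots,n\}$:
\begin{enumerate}
\item $F\ge K$;
\item $C_0\log n\le\min\{L_1,L-L_1\}$ and $L\lesssim\log n$;
\item $p_l\ge C_0(d+d_1)N$ for all $l\in\{1,\dots,L\}\setminus\{L_1\}$;
\item the constants $C_0$, $R$ and $\lambda$ are large enough.
\end{enumerate}
For $\hat f^{comp}$, $\hat f^{ad}$ and $\hat f^{fin}$ we take $N=n$.
\end{assum}

Up to the values of the constants, these are the conditions of \cite{PR}. The widths do not enter our bounds. To meet the last condition it suffices to know upper bounds for $\beta_m,t_m,K,F,C_\eps$. Assumption \ref{ass:net} is in force from now on.

\subsection{Theoretical results}

\begin{thm}[Upper bounds]\label{thm:upper}
Let either $\sP=\sP_{mix}(\alpha)$ with $\alpha>0$, or $\sP=\sP_{dep}(\gamma)$ with $\gamma>1$ and $\W$ Lipschitz on $(\R^{dr},|\cdot|_\infty)$. Then, uniformly over $\sP$,
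\begin{align}
\E D(\hat f^{fin})&\lesssim n^{-\frac{2A}{2A+1}}+\Big(\frac{\log(ed)}n\Big)^\nu,\label{up1}\\
\E D(\hat f^{comp})+\E D(\hat f^{ad})&\lesssim\Big(\frac{M_n}n\Big)^{\frac{2A}{2A+1}}+\Big(\frac{M_n}n\Big)^\nu.\label{up2}
\end{align}
\end{thm}

\begin{proof}
Since $D\le4F^2$, we may assume that $\log(ed)\le n$ in \eqref{up1} and $eM_n\le n$ in \eqref{up2}. By Lemma \ref{lem:reg}, $\sS$ is $(1,\log(ed))$-regular and $\sC(A)$ is $(M_n,M_n)$-regular in the sense of Section \ref{sec:regular}. By the same lemma, each class contains a function within $O(\delta)$ of $f_0$, with $\delta$ as in \eqref{phi}. Theorem \ref{thm:regular} gives the claims for $\hat f^{fin}$ and $\hat f^{comp}$. The estimator $\hat f^{ad}$ is treated in Section \ref{sec:adapt}.
\end{proof}

The lower bounds require that the class is not degenerate. The dimension condition below is the one used for independent data in \cite[Theorem 3]{SH}.

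\begin{assum}\label{ass:lower}
We have $K\ge2$ and $C_\eps\ge3$, and $\kappa$ is large enough. For some $m$ that attains the minimum in \eqref{A}, $t_m$ does not exceed the input dimension of any of $g_1,\dots,g_m$.
\end{assum}

\begin{thm}[Lower bounds]\label{thm:lower}
Let Assumption \ref{ass:lower} hold and let $n$ be larger than some constant. The infima below are over all estimators.
\begin{enumerate}
\item[(a)] Fix the dimensions, and let $\W$ be bounded away from zero on some subcube of $Q$. Let $\sP=\sP_{mix}(\alpha)$ with $\alpha>0$, or $\sP=\sP_{dep}(\gamma)$ with $\gamma>1/2$. Then
\[
\inf_{\hat f}\sup_{\sP}\E D(\hat f)\gtrsim n^{-\frac{2A}{2A+1}}+n^{-\nu},
\]
even if the supremum is restricted to $\eps_1\sim N(0,I_d)$.
\item[(b)] Let $r=1$, $\W=\one_Q$, $d\ge3$ and $d_1,\tilde d\ge2$. Then, for $\alpha>0$ and uniformly in the dimensions,
\[
\inf_{\hat f}\sup_{\sP_{mix}(\alpha)}\E D(\hat f)\gtrsim n^{-\frac{2A}{2A+1}}+\min\Big\{1,\frac{\log(ed)}n\Big\}^\nu .
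\]
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:lower}. Together, the two theorems identify the minimax rates.

\begin{cor}\label{cor:minimax}
In the setting of Theorem \ref{thm:lower}(a), the minimax risk is of exact order
\[
n^{-\frac{\zeta\wedge2A}{(\zeta\wedge2A)+1}},
\]
where $\zeta=\alpha$ for $\sP_{mix}(\alpha)$, $\alpha>0$, and $\zeta=2\gamma-1$ for $\sP_{dep}(\gamma)$, $\gamma>1$, with Lipschitz $\W$. In the setting of Theorem \ref{thm:lower}(b), it is of exact order \eqref{new} whenever $\log(ed)\le n$.
\end{cor}

We now return to the unconstrained estimator $\hat f^{net}$. For nondegenerate noise, the dependence term in \eqref{old} does not involve $N$ at all.

\begin{thm}[Nondegenerate noise]\label{thm:nondeg}
Fix the dimensions and let Assumptions \ref{ass:noise} and \ref{ass:ed} hold. Suppose that $\eps_1$ has a density that is at least $c_0>0$ on $[-K,K+1]^d$. Let $\Lambda=\Lambda^{str}$ if $\alpha^{mix}(q)\to0$, or $\Lambda=\Lambda^{dep}$ if \eqref{shift} holds. Then, for any measurable weight function,
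\[
\E D(\hat f^{net})\lesssim\frac{N\log^3n}n+N^{-2A}+\Lambda\Big(\frac1n\Big),\qquad
\E D(\hat f^{fin})\lesssim n^{-\frac{2A}{2A+1}}+\Lambda\Big(\frac1n\Big).
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:doeblin}. For $\sF_{ed}(s)$, the approximation error is $O(N^{-2A})$ by Lemma \ref{lem:approx}, and the entropy is $O(N\log^3n)$ by \eqref{entSH}. For $\sS$, use Lemma \ref{lem:reg}.
\end{proof}

With Gaussian noise, $\hat f^{net}$ with $N=\lceil(n/\log^3n)^{1/(2A+1)}\rceil$ is therefore minimax optimal up to logarithms. Moreover, the rate of Corollary \ref{cor:minimax} then extends to strong mixing and to all $\gamma>1/2$. For general noise the situation is different.

\begin{prop}\label{prop:fail}
Let $d=d_1=r=1$ and $\W=\one_{[0,1]}$, let Assumption \ref{ass:lower} hold, and let $n$ be larger than some constant. For every $N\le n$, the minimizer $\hat f^{net}$ can be selected such that
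\[
\sup_{\sP_{mix}(\alpha)}\E D(\hat f^{net})\gtrsim(N/n)^\nu+(N\log^3n)^{-2A}.
\]
\end{prop}

Thus no bound that is valid for all minimizers over $\sF_{ed}(s)$ can improve on \eqref{old} by more than logarithms.

\begin{rem}
Under mixing, the proof of Theorem \ref{thm:upper} uses the noise only through \eqref{mgf} on the event $\{Z_i\in Q\}$. It therefore also covers the ARCH-type models $X_i=f_0(Z_i)+\Sigma(Z_i)\eps_i$ proposed in \cite[Section 6]{PR}, provided that the rows of $\Sigma$ are bounded in $|\cdot|_1$ on $Q$.
\end{rem}

\section{Oracle-type inequalities for minimum empirical risk estimators}\label{sec:oracle}

In this section Assumption \ref{ass:noise} holds, and $\sF$ is any nonempty class of measurable functions $Q\to\R^d$ with finite covering numbers. Its members and $f_0$ are bounded by $F\ge1$ on $Q$. We let $\hat f$ minimize $\hat R_n$ over $\sF$ and write $H(u)=H(u,\sF)$. Define
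\[
\hat D(f):=\frac1dP_n\big(|f-f_0|_2^2\W\big),\qquad\Gamma(\sF):=\E\sup_{f\in\sF}\big(D(f)-516\,\hat D(f)\big)_+ .
\]
The empirical error is not affected by dependence. This follows from a standard offset argument \cite{LRS,ZT}.

\begin{lem}\label{lem:insample}
We have $\E\hat D(\hat f)\le2\inf_{f\in\sF}D(f)+CH(n^{-2})/n$. Hence
\begin{equation}\label{oracle}
\E D(\hat f)\lesssim\inf_{f\in\sF}D(f)+\frac{H(n^{-2})}n+\Gamma(\sF).
\end{equation}
\end{lem}

It remains to bound $\Gamma(\sF)$.

\subsection{Oracle inequality under absolutely regular mixing}

\begin{thm}\label{thm:mix}
Let $u_k:=2^{1-k}F$. For every $\delta\in(0,1]$,
\[
\Gamma(\sF)\lesssim\delta^2+\sum_{k\ge1:\,u_k>\delta/2}u_k^2\,\Lambda^{mix}\Big(\frac{H(u_k/4)}n\Big).
\]
\end{thm}

In \cite{PR,KFK}, the dependence term is evaluated at the finest scale and has weight one. Here the scale $u$ has weight $u^2$.

\subsection{Regular classes under polynomial dependence}\label{sec:regular}

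For $1\le M\le\ell\le n$ put
\begin{equation}\label{phi}
\delta:=(M/n)^{A/(2A+1)},\qquad\phi:=\delta^2+(\ell/n)^\nu .
\end{equation}
We call $\sF$ \emph{$(M,\ell)$-regular} if
\begin{enumerate}
\item[(R1)] $H(u)\lesssim\ell+M(u\vee\delta)^{-1/A}$ for $n^{-2}\le u\le F$, and
\item[(R2)] $|f(z)-f(z')|_\infty\lesssim|z-z'|_\infty+\delta$ for all $f\in\sF$ and $z,z'\in Q$.
\end{enumerate}

\begin{thm}\label{thm:regular}
Let the model be as in Theorem \ref{thm:upper} and let $\sF$ be $(M,\ell)$-regular. Then $\Gamma(\sF)\lesssim\phi$ and $\E D(\hat f)\lesssim\inf_{f\in\sF}D(f)+\phi$.
\end{thm}

\subsection{Oracle inequality under nondegenerate noise}

\begin{thm}\label{thm:doeblin}
Under the assumptions of Theorem \ref{thm:nondeg},
\[
\E D(\hat f)\lesssim\inf_{f\in\sF}D(f)+\frac{H(n^{-2})}n+\Lambda\Big(\frac1n\Big).
\]
\end{thm}

Here no condition on the coarse scales of $\sF$ is needed. The process forgets its past quickly while it is inside $Q$, so long-range dependence matters only through the number of visits to $Q$.

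\section{Conclusion}\label{sec:concl}

We have found the minimax forecast error in the encoder-decoder model for the whole range of polynomial decay treated in \cite{PR}, and under mixing for all $\alpha>0$. It is the sum of the independent rate and a dependence term that does not involve the smoothness. Compressibility of the fitted network is enough to attain it up to logarithms, and for nondegenerate noise no such constraint is needed.

Some questions remain. Under functional dependence, we have not determined the rate for $1/2<\gamma\le1$ with arbitrary noise, nor the sharp dependence on $d$. We do not know whether the logarithms in \eqref{up2} are necessary for those estimators. Finally, as in \cite{SH,PR}, our results concern exact minimizers, and we make no claim about computing them.

\section{Appendix: Proofs of Section \ref{sec:oracle}}\label{sec:proofs}

We repeatedly use the following consequence of Jensen's inequality. If $\E e^{T_h}\le c$ for all $h$ in a finite set $\sB$, then
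\begin{equation}\label{max}
\E\max_{h\in\sB}(T_h)_+\le\log(1+c|\sB|).
\end{equation}
Both $D$ and $\hat D$ are averages over the $d$ components, and the supremum of an average is at most the average of the suprema. It is therefore enough to bound $\Gamma(\sF)$ for one component at a time.

\subsection{The empirical error}

\begin{proof}[Proof of Lemma \ref{lem:insample}]
For a real function $g$ put
\[
\hat D_j(g):=P_n\big((g-f_{0j})^2\W\big),\qquad S_j(g):=\frac2n\sum_{i=1}^n\eps_{ij}\,(g-f_{0j})(Z_i)\,\W(Z_i),
\]
and let $S(f):=\frac1d\sum_jS_j(f_j)$. Then $\hat R_n(f)-\hat R_n(f_0)=\hat D(f)-S(f)$. Successive conditioning with \eqref{mgf} and $\W^2\le\W$ gives
\begin{equation}\label{offset}
\E\exp\Big\{\frac n{8\sigma^2}\Big(\pm S_j(g)-\frac14\hat D_j(g)\Big)\Big\}\le1 .
\end{equation}
Let $T(\sF):=\sup_{f\in\sF}\{S(f)-\frac12\hat D(f)\}$, and let $\sG_j$ be a minimal $n^{-2}$-cover of the $j$th components. If $\|f_j-g\|_\infty\le n^{-2}$, then $\hat D_j(g)\le2\hat D_j(f_j)+2n^{-4}$. Hence
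\begin{equation}\label{T}
T(\sF)\le\frac1d\sum_{j=1}^d\max_{g\in\sG_j}\Big\{S_j(g)-\frac14\hat D_j(g)\Big\}+2n^{-2}\bar\eps+n^{-4},
\end{equation}
where $\bar\eps:=\frac1{nd}\sum_i|\eps_i|_1\W(Z_i)$ has bounded mean. By \eqref{max} and \eqref{offset}, $\E T(\sF)\lesssim H(n^{-2})/n$. For every $f\in\sF$, the minimizing property gives $\frac12\hat D(\hat f)\le T(\sF)+\hat D(f)-S(f)$. It remains to take expectations, using $\E\hat D(f)=D(f)$ and $\E S(f)=0$.
\end{proof}

\subsection{Two lemmas without dependence assumptions}

For $q\in\N$, define the random probability measure
\[
\pi_q:=\frac1n\sum_{i=1}^n\sL(Z_i\mid\sA_{i-q-r}).
\]

\begin{lem}\label{lem:finite}
For any finite set $\sB$ of measurable functions with values in $[0,1]$,
\[
\E\max_{h\in\sB}(\pi_qh-2P_nh)_+\le\frac{4rq\log(1+|\sB|)}n .
\]
\end{lem}

\begin{proof}
Split $\{1,\dots,n\}$ into residue classes modulo $q+r$. For such a class $I$ put
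\[
T_h:=\sum_{i\in I}\Big(\frac12\E[h(Z_i)\mid\sA_{i-q-r}]-h(Z_i)\Big).
\]
Since $e^{-y}\le1-y/2$ on $[0,1]$, we have
\[
\E[e^{-h(Z_i)}\mid\sA_{i-q-r}]\le\exp\big(-\tfrac12\E[h(Z_i)\mid\sA_{i-q-r}]\big).
\]
The terms of $T_h$ with index smaller than $i$ are $\sA_{i-q-r}$-measurable, so $\E e^{T_h}\le1$. Apply \eqref{max} and sum over the at most $q+r\le2rq$ classes.
\end{proof}

\begin{lem}[Level sets]\label{lem:level}
Let $\sG$ be a class of measurable functions with values in $[0,2F]$ that vanish outside $Q$, and let $\delta\in(0,1]$. There are collections $\sB_k$ of sets with $\log(1+|\sB_k|)\le H(u_k/4,\sG)$ such that, for every probability measure $\mu$ and every $G\in\sG$,
\[
\mu G^2\le43\,P_nG^2+\delta^2+4\sum_{k\ge1:\,u_k>\delta/2}u_k^2\max_{B\in\sB_k}(\mu B-2P_nB)_+ .
\]
\end{lem}

\begin{proof}
Let $\sB_k$ consist of the sets $\{z\in Q:\tilde G(z)>3u_k/4\}$, where $\tilde G$ runs through a minimal $u_k/4$-cover of $\sG$. For each $G\in\sG$ there is $B_k\in\sB_k$ with
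\[
\{G>u_k\}\subset B_k\subset\{G>u_k/2\}.
\]
If $G(z)>\delta$, then $u_k<G(z)\le2u_k$ for some $k\ge1$ with $u_k>\delta/2$. Therefore, pointwise,
\[
G^2\le\delta^2+4\sum_ku_k^2\one_{B_k},\qquad\sum_ku_k^2\one_{B_k}\le\sum_{k:\,u_k<2G}u_k^2\le\frac{16}3G^2 .
\]
Integrate the first inequality with respect to $\mu$, and use $\mu B_k\le2P_nB_k+(\mu B_k-2P_nB_k)_+$. Then integrate the second with respect to $P_n$, and note that $8\cdot16/3<43$.
\end{proof}

\subsection{Oracle inequalities under mixing}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Fix $j$ and apply Lemma \ref{lem:level} with $\mu=\pi$ to the class $\sG=\{|f_j-f_{0j}|\sqrt\W:f\in\sF\}$, whose entropy is at most $H$. As $Z_i$ is a function of $(X_l)_{l\ge i-r}$, we have $\E\|\pi-\pi_q\|_{TV}\le\beta^{mix}(q)$. By Lemma \ref{lem:finite}, for every $q$,
\[
\E\max_{B\in\sB_k}(\pi B-2P_nB)_+\le\beta^{mix}(q)+\frac{4rqH(u_k/4)}n .
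\]
The left side is also at most one. Choosing $q$ separately for each $k$ bounds it by $4r\Lambda^{mix}(H(u_k/4)/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular} for $\sP_{mix}(\alpha)$]
Let $\theta:=\min\{\nu,2A/(2A+1)\}$, so that $\theta<2A$. We have $\min\{1,x\}^\nu\le x^\theta$ and $\delta/8\ge n^{-2}$. By \eqref{Lpoly} and (R1), for $u_k>\delta/2$,
\[
\Lambda^{mix}\Big(\frac{H(u_k/4)}n\Big)\lesssim\Big(\frac\ell n\Big)^\nu+\Big(\frac Mn\Big)^\theta u_k^{-\theta/A}.
\]
The series $\sum_ku_k^{2-\theta/A}$ converges, and $(M/n)^\theta\le\phi$ because $M\le\ell$. Theorem \ref{thm:mix} now gives $\Gamma(\sF)\lesssim\phi$. Finally, (R1) gives $H(n^{-2})/n\lesssim\ell/n+\delta^2\le\phi$, so the second claim follows from \eqref{oracle}.
\end{proof}

\subsection{Oracle inequalities under functional dependence}

Let $\chi$ be the coordinatewise projection onto $[0,1]$, and put $\rho(z,z'):=|\chi(z)-\chi(z')|_\infty$.

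\begin{lem}\label{lem:couple}
Let \eqref{shift} hold. For each $q$ there is a random variable $\Xi_q\ge0$ with $\E\Xi_q\le r\tau(q)$ that has the following property. If $G$ is bounded and measurable and $|G(z)-G(z')|\le c\,\rho(z,z')+\eta$ for all $z,z'$, then
\[
\pi G^2\le3\pi_qG^2+3c^2\,\Xi_q+3\eta^2 .
\]
\end{lem}

\begin{proof}
Let $Z_i'$ be $Z_i$ with all $\eps_l$, $l\le i-q-r$, replaced by independent copies. It has law $\pi$ and is independent of $\sA_{i-q-r}$. We have
\[
G(Z_i')^2\le3G(Z_i)^2+3c^2\rho(Z_i,Z_i')^2+3\eta^2 .
\]
Conditioning on $\sA_{i-q-r}$ and averaging over $i$ gives the inequality with
\[
\Xi_q:=\frac1n\sum_{i=1}^n\E[\rho(Z_i,Z_i')^2\mid\sA_{i-q-r}].
\]
Let $Y$ be a coordinate of $\chi(Z_i)$, and let $Y'$ be the same coordinate of $\chi(Z_i')$. Let $Y^{(l)}$ be $Y$ with only $\eps_l$ replaced. The Efron--Stein inequality, which extends to countably many variables by martingale convergence, gives
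\[
\E(Y-Y')^2=2\,\E\operatorname{Var}(Y\mid\eps_l,\ l>i-q-r)\le\sum_{l\le i-q-r}\E(Y-Y^{(l)})^2 .
\]
All lags on the right are at least $q$, and $|\chi(x)-\chi(x')|\le1\wedge|x-x'|$ for real $x,x'$. Summing over the $dr$ coordinates yields $\E\rho(Z_i,Z_i')^2\le r\tau(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular} for $\sP_{dep}(\gamma)$]
Put $\zeta:=2\gamma-1>1$, so that $\nu=\zeta/(\zeta+1)$. Since $\sqrt\W$ need not be Lipschitz, we decompose the weight. For $l\ge1$ let $\psi_l:=\min\{1,(2^l\W-1)_+\}$. This function is $0$ where $\W\le2^{-l}$ and $1$ where $\W\ge2^{1-l}$. Hence
\begin{equation}\label{Wdec}
\frac\W2\le\sum_{l\ge1}2^{-l}\psi_l^2\le2\W .
\end{equation}
Fix $j$ and $l$, and let $\sG=\{|f_j-f_{0j}|\psi_l:f\in\sF\}$. By continuity, $\W$ vanishes on the boundary of $Q$, so $G=G\circ\chi$ for all $G\in\sG$. By (R2) and the Lipschitz continuity of $f_0$ and $\W$, we get $|G(z)-G(z')|\lesssim2^l\rho(z,z')+\delta$. We apply Lemma \ref{lem:couple}, then Lemma \ref{lem:level} with $\mu=\pi_q$, and then Lemma \ref{lem:finite}. For every $q$ this gives
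\[
\Gamma_l:=\E\sup_{G\in\sG}(\pi G^2-129P_nG^2)_+\lesssim\delta^2+4^lq^{-\zeta}+\sum_{k:\,u_k>\delta/2}u_k^2\min\Big\{1,\frac{qH(u_k/4)}n\Big\}.
\]
Define $\theta$ by $\frac1\theta+\frac1\zeta=\max\{1+\frac1\zeta,\,1+\frac1{2A}\}$. Then $\theta\le1$, and $\theta<2A$ because $\zeta>1$. Using (R1) and $\min\{1,x\}\le x^\theta$, we obtain
\[
\Gamma_l\lesssim\delta^2+4^lq^{-\zeta}+\frac{q\ell}n+\Big(\frac{qM}n\Big)^\theta .
\]
By \eqref{phi}, $M/n\le\ell/n\le\phi^{1+1/\zeta}$ and $M/n\le\phi^{1+1/(2A)}$. In particular, $M/n\le\phi^{1/\theta+1/\zeta}$. Also $\phi\le2$. The choice $q=\lceil2^{2l/(\zeta+1)}\phi^{-1/\zeta}\rceil$ therefore gives $\Gamma_l\lesssim2^{2l/(\zeta+1)}\phi$.

By \eqref{Wdec} and $2\cdot129\cdot2=516$, the $j$th component contributes at most $2\sum_l2^{-l}\Gamma_l$ to the average that bounds $\Gamma(\sF)$. This sum is $O(\phi)$ because $\zeta>1$. The second claim follows from \eqref{oracle} as before.
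\end{proof}

\subsection{Oracle inequality under nondegenerate noise}

\begin{proof}[Proof of Theorem \ref{thm:doeblin}]
We may assume that $p:=\pi(Q)>0$. Put $\pi_Q:=\pi(\cdot\mid Q)$.

\emph{Step 1: the chain watched on $Q$.} The process $(Z_i)$ is a stationary Markov chain, and it is ergodic under either dependence assumption. It therefore visits $Q$ infinitely often. Its successive positions $Y_1,Y_2,\dots$ in $Q$ from time $1$ on form a Markov chain whose kernel $P_Q$ is the first-return kernel, with invariant law $\pi_Q$. (On the $\pi$-null set of points from which a return is not certain, we send the missing mass to $\pi_Q$.)

If $Z_i\in Q$, then $|f_0(Z_i)|_\infty\le K$. So the conditional density of $X_i$ is at least $c_0$ on $[0,1]^d$, and $X_i\in[0,1]^d$ implies $Z_{i+1}\in Q$. With $c_1:=c_0^r$, it follows that
\begin{equation}\label{doeb}
P_Q^r(z,\cdot)\ge c_1\mathrm{Leb}_Q\quad(z\in Q),\qquad\text{and hence}\qquad\pi_Q\ge c_1\mathrm{Leb}_Q .
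\end{equation}

\emph{Step 2: an exponential bound.} We use the Poisson equation, as in \cite{GO}. Let $h:Q\to[0,1]$. By \eqref{doeb}, the oscillation of $P_Q^kh$ is at most $(1-c_1)^{\lfloor k/r\rfloor}$. So $U:=\sum_{k\ge0}(P_Q^kh-\pi_Qh)$ has oscillation at most $r/c_1$ and satisfies $U-P_QU=h-\pi_Qh$. Put $s:=c_1/(2r)$ and $V:=1-s(U-\inf U)$. Then $\frac12\le V\le1$, and therefore
\[
P_QV=V+sh-s\pi_Qh\le V(1+2sh-s\pi_Qh)\le Ve^{2sh-s\pi_Qh}.
\]
Hence $V(Y_{m+1})\exp\{s\sum_{k\le m}(\pi_Qh-2h(Y_k))\}$, $m\ge0$, is a supermartingale. By \eqref{max} with $c=2$, for every $m$ and every finite set $\sB$ of such functions,
\begin{equation}\label{poisson}
\E\max_{h\in\sB}\Big(m\pi_Qh-2\sum_{k\le m}h(Y_k)\Big)_+\le s^{-1}\log(1+2|\sB|).
\end{equation}

\emph{Step 3: the number of visits.} Let $\psi(z):=2\dist_\infty(z,Q^c)$. It satisfies $0\le\psi\le\one_Q$ and $|\psi(z)-\psi(z')|\le2\rho(z,z')$. By \eqref{doeb}, $\pi\psi^2\ge12c_2p$ for a constant $c_2>0$. Under strong mixing we have $\E|\pi\psi^2-\pi_q\psi^2|\le2\alpha^{mix}(q)$. Under \eqref{shift}, Lemma \ref{lem:couple} applies to $\psi$. In both cases, Lemma \ref{lem:finite} for the single function $\psi^2$ gives
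\[
\E(\pi\psi^2-6P_n\psi^2)_+\lesssim\Lambda(1/n).
\]
On the event $E:=\{P_nQ<c_2p\}$, the variable on the left is at least $6c_2p$. So $p\,\PP(E)\lesssim\Lambda(1/n)$.

\emph{Step 4.} Fix $j$, and let $\sB$ consist of the functions $(g-f_{0j})^2\W/(4F^2)$, where $g$ runs through a minimal $n^{-2}$-cover of the $j$th components, truncated at $\pm F$. Put $m:=\lceil c_2np\rceil$. Outside $E$ there are at least $m$ visits to $Q$ by time $n$, so for $h\in\sB$,
\[
\pi h\le\frac{m\,\pi_Qh}{c_2n}\le\frac2{c_2}P_nh+\frac1{c_2n}\Big(m\pi_Qh-2\sum_{k\le m}h(Y_k)\Big)_+ .
\]
On $E$ we use $\pi h\le p$. By \eqref{poisson} and Step 3,
\[
\E\max_{h\in\sB}\Big(\pi h-\frac2{c_2}P_nh\Big)_+\lesssim\frac{H(n^{-2})}n+\Lambda\Big(\frac1n\Big).
\]
Passing from the cover to $\sF$ costs $O(n^{-2})$. Now average over $j$ and apply the first claim of Lemma \ref{lem:insample}.
\end{proof}

\section{Approximation error and entropy}\label{sec:approx}

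We use three known results. First, by \cite[Theorem 5]{SH}, for $h\in C^\beta_t(K)$ and integers $m\ge1$ and $k\ge(\beta+1)^t\vee(K+1)e^t$, there is a network $\tilde h$ with the following properties. It has depth $8+(m+5)(1+\lceil\log_2(t\vee\beta)\rceil)$, hidden widths $6(t+\lceil\beta\rceil)k$ and at most $141(t+\beta+1)^{3+t}k(m+6)$ nonzero parameters, and
\begin{equation}\label{appSH}
\sup_{[0,1]^t}|\tilde h-h|\le(2K+1)(1+t^2+\beta^2)6^tk2^{-m}+K3^\beta k^{-\beta/t}.
\end{equation}
Second, by \cite[Lemma 5 and the remark following it]{SH}, the real-valued networks on $Q$ of depth $L$ with at most $s$ nonzero parameters have a $u$-cover of log-cardinality at most
\begin{equation}\label{entSH}
(s+1)\log\big(2^{2L+5}u^{-1}(L+1)(dr)^2s^{2L}\big).
\end{equation}
In particular, $H(u,\sN_k)\lesssim kM_n$ for $k\le n$ and $u\ge n^{-3}$. Third, $C^\beta_t(K)$ has a $u$-cover of log-cardinality $O(u^{-t/\beta})$ for $u\le1$ \cite[Theorem 2.7.1]{VW}.

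The next lemma is the construction of \cite{SH,PR}, with the parameters counted per component.

\begin{lem}\label{lem:approx}
For $k\le N$ and $f\in\sH$ there is $f^{[k]}\in\sF_{ed}(C_0(d+d_1)kL)$ whose components lie in $\sN_k$ and which satisfies $\|f^{[k]}-f\|_\infty\le C_1k^{-A}$.
\end{lem}

\begin{proof}
For each $h$ in one of the three H\"older balls, fix a network $\tilde h$ from \eqref{appSH}. Here we take $m=\lceil(1+\beta)\log_2n\rceil$ and raise $k$ to the required constant if necessary. Then $\tilde h$ has depth $O(\log n)$, width $O(k)$, $O(k\log n)$ nonzero parameters and error $O(k^{-A})$.

For the components of $g_1$ and $g_2$, append the two layers $y\mapsto(1-(1-y)_+)_+$. They force values in $[0,1]$ and do not increase the error. For the components of $g_3$, multiply $\tilde h$ by $1\wedge(K/\sup|\tilde h|)$, which at most doubles the error.

Now replace each component in a representation of $f$ by its network. Carry the $\tilde d$ nonnegative outputs of the encoder through identity layers, so that layer $L_1$ is among these and the total depth is $L$. Because the $g_m$ are $K$-Lipschitz, the total error is $O(k^{-A})$. The whole network consists of $d_1+\tilde d+d$ small networks and $\tilde d$ identity paths. A single output involves at most $1+t_3+t_2t_3$ small networks and $t_3$ identity paths. This gives both parameter counts if $C_0$ is large.
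\end{proof}

Let $\sH^u\subset\sH$ be the set of compositions whose component functions lie in fixed $u$-nets of the three H\"older balls, each of log-cardinality $O(u^{-1/A})$. For $g_1$ and $g_2$ we take nets of the $[0,1]$-valued members. We can now give the definition
\[
\sS:=\{f^{[k]}:f\in\sH^u\},\qquad u=n^{-A/(2A+1)},\quad k=\lceil n^{1/(2A+1)}\rceil .
\]

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item[(a)] If $\log(ed)\le n$, then $\sS$ is $(1,\log(ed))$-regular, and $\dist_\infty(f_0,\sS)\lesssim n^{-A/(2A+1)}$.
\item[(b)] Let $M_n\le n$. Uniformly in $a\in[\underline a,\bar a]$ and $u\in[n^{-2},F]$,
\[
H(u,\sC(a))\lesssim M_n\min\{u^{-1/a},N_a\}.
\]
If $a\le A$, then $f_0^{[N_a]}\in\sC(a)$. In particular, $\sC(A)$ is $(M_n,M_n)$-regular, and $\dist_\infty(f_0,\sC(A))\lesssim(M_n/n)^{A/(2A+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $\ell=\log(ed)$ and $\delta=n^{-A/(2A+1)}$. Every member of $\sH$ is within $(1+K+K^2)u$ of $\sH^u$. For $f\in\sH^u$, the $j$th component of $f$, and that of $f^{[k]}$, is determined by $1+t_3+t_2t_3$ net points and $t_1t_2t_3$ input coordinates. Therefore $H(u,\sH)\lesssim\ell+u^{-1/A}$, and $H(u,\sS)\lesssim\ell+\delta^{-1/A}$ for all $u$.

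Every member of $\sS$ is within $C_1\delta$ of $\sH$. This gives (R2), and it gives $H(u,\sS)\le H(u/2,\sH)$ for $u\ge2C_1\delta$, which completes (R1). The approximation bound follows from the two distance bounds just stated.

(b) Put $k=\min\{N_a,\lceil(2R/u)^{1/a}\rceil\}$. Every component of a member of $\sC(a)$ is within $u/2$ of $\sN_k$, so $H(u,\sC(a))\le H(u/2,\sN_k)\lesssim kM_n$. For $k\le N_a$, Lemma \ref{lem:approx} gives $\|f_0^{[N_a]}-f_0^{[k]}\|_\infty\le2C_1k^{-A}$. Since $f_0$ is $K^3$-Lipschitz, $f_0^{[N_a]}$ satisfies \eqref{comp} when $a\le A$ and $R\ge\max\{2C_1,K^3\}$. The last claims follow because $N_A\asymp\delta^{-1/A}$ for $\delta=(M_n/n)^{A/(2A+1)}$.
\end{proof}

\subsection{Proof of the bound for the adaptive estimator}\label{sec:adapt}

Put $\bar n:=n/M_n\ge e$ and $\delta:=\bar n^{-A/(2A+1)}$. Let $a_*$ be the largest point of $\mathbb{A}$ that does not exceed $A$, and let $f^*:=f_0^{[N_{a_*}]}\in\sC(a_*)$. Since $A-a_*\le1/\log n$, we have $\|f^*-f_0\|_\infty\lesssim\delta$ and $\pen(a_*)\asymp\delta^2$.

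Apply Markov's inequality to \eqref{offset}, with a union bound over the covers, the $d$ components and the $O(\log n)$ points of $\mathbb{A}$. Note also that $\PP(\bar\eps>n)\lesssim1/n$. By \eqref{T} and Lemma \ref{lem:reg}(b), if $\lambda$ is large, then outside an event of probability $O(1/n)$,
\[
T(\sC(a))\le\tfrac12\pen(a)\ \text{ for all }a\in\mathbb{A},\qquad-S(f^*)\le\tfrac14\hat D(f^*)+CM_n/n .
\]
When this holds, the minimizing property gives
\[
\tfrac12\hat D(\hat f^{ad})+\tfrac12\pen(\hat a)\le\hat D(f^*)-S(f^*)+\pen(a_*)\lesssim\delta^2 .
\]
Thus $\hat D(\hat f^{ad})\lesssim\delta^2$, and $\hat f^{ad}$ belongs to $\sF^*:=\bigcup\{\sC(a):a\in\mathbb{A},\ N_a\le C_2N_A\}$ for some constant $C_2$.

Every $a$ in this union satisfies $a\ge A-C/\log\bar n$. As $\delta\ge\bar n^{-1/2}$, it follows that $u^{-1/a}\lesssim u^{-1/A}$ for $\delta\le u\le F$, and that $N_a^{-a}\lesssim\delta$. By Lemma \ref{lem:reg}(b) and $\log|\mathbb{A}|\lesssim M_n$, the class $\sF^*$ is $(M_n,M_n)$-regular. Hence $\E D(\hat f^{ad})\lesssim\delta^2+\Gamma(\sF^*)+1/n$, and Theorem \ref{thm:regular} completes the proof of Theorem \ref{thm:upper}.\qed

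\section{Lower bounds}\label{sec:lower}

We prove each term in Theorem \ref{thm:lower} separately. Let $e_1$ be the first unit vector of $\R^d$, and let $\varphi$ be the standard normal density on $\R^d$. In part (a), $B\subset Q$ is a subcube on which $\W$ is bounded away from zero.

\subsection{The smoothness term}\label{sec:smooth}

This is the usual construction; see \cite{Tsy,SH,KFK}. Let $m$ be as in Assumption \ref{ass:lower}, and put $t=t_m$ and $\beta=\beta_m$. Divide the projection of $B$ onto the first $t$ coordinates into $k^t$ equal cubes. On each cube place a rescaled copy of a fixed smooth nonnegative bump, of height $\eta k^{-\beta}$. For $\omega\in\{0,1\}^{k^t}$, let $h_\omega:\R^t\to\R$ be the sum of the bumps selected by $\omega$. If the constant $\eta$ is small, then $h_\omega$ lies in $C^\beta_t(K)$, takes values in $[0,1]$, and is $\frac12$-Lipschitz.

Put $f_\omega(z):=h_\omega(z_1,\dots,z_t)e_1$ and let $\eps_1\sim N(0,I_d)$. To see that $f_\omega$ satisfies Assumption \ref{ass:ed}, let the maps before $g_m$ forward the first $t$ coordinates and let those after $g_m$ forward the first coordinate. This is allowed because a coordinate projection has H\"older norm $2\le K$.

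Since $f_\omega$ is a contraction, there is a stationary solution of the form \eqref{shift}, and $\Delta(q)\lesssim2^{-q/r}$. The $r$-step transition density of $(Z_i)$ at $(x_1,\dots,x_r)$ is at least $\prod_l\inf_{|y|\le1}\varphi(x_l-ye_1)$. So $\beta^{mix}(q)$ decays geometrically and the density of $\pi$ is bounded below on $Q$, both uniformly in $k$ and $\omega$. Hence these models lie in $\sP_{mix}(\alpha)$ and in $\sP_{dep}(\gamma)$, and their risks satisfy
\[
D_\omega(f)\gtrsim\int_B|f-f_\omega|_2^2\,dz .
\]

For $k^t\ge8$, the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} gives a set $\Omega$ of indices with $0\in\Omega$, $\log|\Omega|\gtrsim k^t$ and
\begin{equation}\label{sep}
\int_B|f_\omega-f_{\omega'}|_2^2\,dz\gtrsim\eta^2k^{-2\beta}\qquad(\omega\ne\omega'\in\Omega).
\end{equation}
For $\omega=0$ the data are i.i.d.\ standard normal. By the chain rule given $Z_{1-r}$, and by convexity, the Kullback--Leibler divergence of the law of the data under $\omega$ from that under $0$ is at most $(n+r)\eta^2k^{-2\beta}/2$. For $k=\lceil n^{1/(2\beta+t)}\rceil$ and small $\eta$, this is at most $\frac1{10}\log(|\Omega|-1)$. Fano's method \cite[Theorem 2.5]{Tsy} yields the lower bound $k^{-2\beta}\asymp n^{-2A/(2A+1)}$.

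For part (b), use this model in dimension $t\le d$, and let the coordinates $t+1,\dots,d$ of the noise and of $f_\omega$ be copies of the first coordinate. The data carry no further information and the mixing coefficients do not change. At least $d-t+1\ge d/t$ components of $f_\omega$ equal $h_\omega$. Averaging these components of an estimator gives an estimator of $h_\omega$ in the $t$-dimensional model. By convexity, the bound therefore holds with a constant that does not depend on $d$.

\subsection{The dependence term}

The remaining constructions have a rare regime, which is entered with probability $x$ and left with probability $b$ in each step. We always choose
\begin{equation}\label{xb}
b:=x^{1-\nu},\qquad p:=\frac x{x+b}\in[x^\nu/2,\,x^\nu],
\end{equation}
with $x$ so small that $2x\le b\le1/2$. Then $p$ is the stationary probability of the rare regime.

Let $X'$ be a second stationary solution whose past up to time $0$ is independent of that of $X$, and which is driven by the same noise from time $1$ on. Since $X'$ is independent of $\sA_0$, the coefficient $\beta^{mix}(q)$ is at most the probability that $X_i\ne X_i'$ for some $i\ge q$. In each construction this will give
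\begin{equation}\label{mixbound}
\beta^{mix}(q)\le2p(1-b/2)^{q-1}.
\end{equation}
For $\nu=\alpha/(\alpha+1)$, the right side is at most $C_\alpha pb^{-\alpha}q^{-\alpha}\le C_\alpha q^{-\alpha}$. It even satisfies the summability condition of \cite{PR} with a bounded sum.

\begin{proof}[Proof of the term $n^{-\nu}$ in Theorem \ref{thm:lower}(a)]
Let $x=1/n$, $\eps_1\sim N(0,I_d)$ and $\xi\sim N(0,1)$. Choose $y_0\ge1$ and $y_1>y_0$ such that
\[
\PP(|1+\xi|>y_0)=b,\qquad\PP(|y_1+\xi|\le y_0)=x .
\]
This is possible because $b\le1/2$ and $x\le1/4$. For $\omega\in\{-1,1\}$ let
\[
f_\omega(z):=\begin{cases}\omega e_1,&|z_1|\le y_0,\\ y_1e_1,&|z_1|>y_0.\end{cases}
\]
On $Q$ this function is constant, so it satisfies Assumption \ref{ass:ed}. The labels $I_i:=\one\{|X_{i1}|\le y_0\}$ form a Markov chain that moves from $0$ to $1$ with probability $x$ and from $1$ to $0$ with probability $b$. By symmetry, this holds for both values of $\omega$. Moreover, $X_i$ is a function of $I_{i-1}$ and $\eps_i$.

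With probability at least $b-x\ge b/2$, the noise $\eps_i$ produces $I_i=0$ from both values of $I_{i-1}$. This gives a stationary solution of the form \eqref{shift}. It also gives \eqref{mixbound}, since $\PP(I_0\ne I_0')\le2p$.

Replacing $\eps_0$ by a copy changes $I_0$ with probability at most $2\PP(I_0\ne I_{-1})\le4x$, and it affects only the first coordinate of $X_q$ for $q\ge1$. For $\nu=1-1/(2\gamma)$ we therefore get
\[
\Delta(q)^2\le4x(1-b/2)^{q-1}\le C_\gamma xb^{-2\gamma}q^{-2\gamma}=C_\gamma q^{-2\gamma}.
\]
So both models belong to $\sP$ in either case.

Suppose that $I_{-r}=1$. Then the following observations have law $N(\omega e_1,I_d)$ as long as they stay in $[0,1]^d$. Hence $\pi$ has density $\gtrsim p$ on $Q$, and for every $f$,
\[
D_1(f)+D_{-1}(f)\gtrsim p\int_B\big(|f-e_1|_2^2+|f+e_1|_2^2\big)\,dz\gtrsim p .
\]
On the event $E:=\{I_{-r}=\dots=I_{n-1}=0\}$, the data are $X_i=y_1e_1+\eps_i$. Their law restricted to $E$ does not depend on $\omega$, and $\PP(E)=(1-p)(1-1/n)^{n+r-1}\gtrsim1$. For every estimator, the two risks therefore add up to at least a constant times $p\asymp n^{-\nu}$.
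\end{proof}

\begin{rem}
In this example $y_1\lesssim\sqrt{\log n}$. With $b=(\log n/n)^{1/(2\gamma)}$, the untruncated dependence measure of \cite{PR} is also $O(q^{-\gamma})$. For that smaller class of models, the lower bound thus holds up to the factor $(\log n)^{-1/(2\gamma)}$.
\end{rem}

\subsection{Many rare states}\label{sec:sticky}

Let $\nu=\alpha/(\alpha+1)$. Let $1\le k\le cn$ with $c$ small, and use \eqref{xb} with $x=k/n$. Let $\xi_i$ be i.i.d.\ with the following law. Each of the $2k$ values $\pm(3-l/k)$, $l=1,\dots,k$, has probability $1/n$. Each of $\pm3/2$ has probability $b/2-x$, and $0$ has probability $1-b$. This law is centered and bounded by $3$. Define
\begin{equation}\label{U}
U_i=g(U_{i-1})+\xi_i,\qquad g(u):=\begin{cases}u,&u\in[0,1],\\3,&\text{otherwise.}\end{cases}
\end{equation}
If $\xi_i>0$, which has probability $b/2$, then $g(U_i)=3$ whatever the past. So there is a stationary solution that is a function of the past noise, and its only values in $[0,1]$ are the points $l/k$.

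Put $I_i=l$ if $U_i=l/k$, and $I_i=0$ if $U_i\notin[0,1]$. This chain moves from $0$ to each $l\ge1$ with probability $1/n$, and from $l$ to $0$ with probability $b$. Otherwise it stays where it is. Hence $\PP(I_i=l)=p/k$, the bound \eqref{mixbound} holds for $(U_i)$, and
\begin{equation}\label{El}
E_l:=\{I_i\ne l\text{ for }-1\le i\le n\}\quad\text{satisfies}\quad\PP(E_l)\ge(1-p/k)(1-1/n)^{n+1}\gtrsim1 .
\end{equation}

\begin{proof}[Proof of the second term in Theorem \ref{thm:lower}(b)]
Take $k=\min\{\lfloor\log_2(d-1)\rfloor,\lfloor cn\rfloor\}$, and index $2^k$ of the coordinates $2,\dots,d$ by $\omega\in\{0,1\}^k$. Let $z^{(l)}\in Q$ have first coordinate $l/k$, coordinate $\omega$ equal to $\omega_l$ for each $\omega$, and all other coordinates zero. Let $\eps_i=\xi_ie_1$ and
\[
f_\omega(z):=\begin{cases}\big(z_1,-\frac{1+z_\omega}2,\dots,-\frac{1+z_\omega}2\big),&z\in Q,\\[2pt]
z^{(l)},&z\notin Q,\ z_1=l/k\text{ for some }l\in\{1,\dots,k\},\\[2pt]
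(g(z_1),-1,\dots,-1),&\text{otherwise.}\end{cases}
\]
Assumption \ref{ass:ed} holds with an encoder that forwards $z_1$ and $z_\omega$. The first coordinate of $X_i$ follows \eqref{U}. If $I_{i-1}=0$, then $X_i=(3+\xi_i,-1,\dots,-1)$ regardless of the earlier past. So there is again a stationary solution that is a function of the noise, and it satisfies \eqref{mixbound}.

While the label equals $l$, the process alternates between a point outside $Q$ and $z^{(l)}$. Therefore $\pi\{z^{(l)}\}\ge(1-b)(p/k-\pi\{z^{(l)}\})$, which gives $\pi\{z^{(l)}\}\ge p/(3k)$.

Let $\omega$ and $\omega'$ differ only in position $l$, and drive both models with the same noise. The labels agree. The index $\omega$ enters $X_i$ only if $X_{i-1}=z^{(l')}$ for some $l'$, and then only through $\omega_{l'}$. So the two samples coincide on $E_l$. On the other hand,
\[
\frac1d\big|f_\omega(z^{(l)})-f_{\omega'}(z^{(l)})\big|_2^2=\frac{d-1}{4d}\ge\frac16 .
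\]
Pairing the indices in this way for each $l$, as in Assouad's lemma, we obtain for every estimator
\[
2^{-k}\sum_\omega\E_\omega D_\omega(\hat f)\ge\sum_{l=1}^k\frac p{3k}\cdot\frac{\PP(E_l)}{24}\gtrsim\Big(\frac kn\Big)^\nu .
\]
Since $k\asymp\min\{\log(ed),n\}$, this completes the proof of Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
For the first term, take $X_i=U_i$ from \eqref{U} with $k=\min\{N,\lfloor cn\rfloor\}$. Then $f_0$ is the identity on $[0,1]$, and $\hat R_n(f)$ depends only on the values $f(l/k)$. If $l/k$ occurs among $Z_1,\dots,Z_n$, let $y_l$ be the mean of the corresponding responses, truncated to $[-F,F]$. Otherwise let $y_l=-1$. The piecewise linear interpolant of the points $(l/k,y_l)$, extended as a constant on $[0,1/k]$, minimizes $\hat R_n$ among all functions bounded by $F$. It has the form
\[
f(u)=y_1+\sum_{l<k}c_l(u-l/k)_+,\qquad|c_l|\le4Fk .
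\]
We check that $f\in\sF_{ed}(s)$. Put $j:=\lceil\log_2(4Fk)\rceil$. Carry $u$ to layer $L_1$, and compute the ramps and the constant $1$ in the next layer. Then compute two copies each of $(\pm2^{-j}f)_+$. Undo the scaling with $j$ doubling layers of width four, and pad with identity layers. This takes $O(k+L)$ nonzero parameters and fits the architecture if $C_0$ is large.

We select this minimizer whenever all $Z_i\in[0,1]$ lie on the grid. On $E_l$ its error at $l/k$ is at least one. By \eqref{El}, $\E D(\hat f^{net})\gtrsim p\asymp(N/n)^\nu$.

For the second term, use the models of Section \ref{sec:smooth} with $t=1$, $\beta=A$ and $k=\lceil C_3N\log^3n\rceil$. By \eqref{sep}, the functions $f_\omega$, $\omega\in\Omega$, are more than $4u$ apart in $L^2(B)$ for some $u\asymp k^{-A}$. If $C_3$ is large, then \eqref{entSH} gives $H(u,\sF_{ed}(s))<\log|\Omega|$. Suppose that every $f_\omega$ were within $u$ of $\sF_{ed}(s)$ in $L^2(B)$. Then two of them would be within $2u$ of the same cover point, which is impossible. So for some $\omega$ we have $D_\omega(f)\gtrsim k^{-2A}$ for all $f\in\sF_{ed}(s)$.
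\end{proof}

\end{document}
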